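\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\B}{\mathcal{B}}

\title{A short proof of the quantisation of the J-flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Keller showed that Donaldson's J-flow on a polarised manifold is the limit of the J-balancing flows, which are defined on finite dimensional spaces of Bergman metrics. We give a short proof of their theorem. It uses neither the asymptotics of the $Q_k$ operator, nor the theory of $R$-bounded geometry, nor the projective estimates for the moment map. When a critical metric exists, the same argument gives convergence at rate $1/k$, uniformly for all positive time.
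\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected projective manifold of dimension $n\geq 2$, and $(L,h)$ is a Hermitian holomorphic line bundle whose curvature $\omega=c_1(h)$ is K\"ahler. We fix a second K\"ahler form $\chi$, for instance the curvature of a second polarisation. Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\omega_\phi=\omega+dd^c\phi$. Donaldson's \emph{J-flow} \cite{Don99} starting at $\omega$ is
\begin{equation}\label{Jflow}
\frac{\partial\phi_t}{\partial t}=\gamma-\frac{\chi\wedge\omega_{\phi_t}^{n-1}}{\omega_{\phi_t}^n},\qquad \phi_0=0,\qquad\text{where }\ \gamma=\frac{\int_M\chi\wedge\omega^{n-1}}{\int_M\omega^n}.
\end{equation}
Its stationary points are called \emph{critical metrics}.

Dervan and Keller \cite{DK} quantised this equation by an ODE for inner products on $H^0(M,L^k)$, the rescaled J-balancing flow (Definition \ref{defflow}). It produces K\"ahler metrics $\omega_k(t)\in c_1(L)$. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{DK}, in the following form.

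\begin{theorem}\label{main}
Let $I=[0,T]$ for some $T>0$, or, if a critical metric exists, let $I=[0,\infty)$. For each $r$ there is a constant $C_r$ such that for $k\gg0$ and all $t\in I$,
$$\|\omega_k(t)-\omega_{\phi_t}\|_{C^r}+\|\partial_t\omega_k(t)-\partial_t\omega_{\phi_t}\|_{C^r}\leq \frac{C_r}{k}.$$
In particular $\omega_k(t)$ converges to the J-flow in $C^\infty$, and the convergence is $C^1$ in $t$.
\end{theorem}

As the estimate is uniform on the half line, we also recover the consequence drawn in \cite[Section 2.3]{DK}.

\begin{corollary}\label{corbal}
Suppose a critical metric exists. For $k\gg0$ the rescaled J-balancing flow converges, as $t\to\infty$, to a J-balanced metric. These metrics differ from the critical metric $\lim_{t\to\infty}\omega_{\phi_t}$ by $O(1/k)$ in every $C^r$.
\end{corollary}

\subsection{Balancing flows and earlier work}
The proof in \cite{DK} is the only one we know of. It follows Fine's treatment of the Calabi flow \cite{Fin10}, as adapted by Cao and Keller \cite{CK13}; see also \cite{KS16}. There are four ingredients.
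\begin{itemize}
\item[(i)] Tangent vectors to the Bergman space are estimated through the asymptotics of the operator $Q_k$ \cite{LM07}, which rest on the off-diagonal expansion of the Bergman kernel.
\item[(ii)] The limiting flow is corrected by a polynomial in $1/k$. This idea is due to Donaldson \cite{Don01}, and to Fine in the parabolic setting.
\item[(iii)] The balancing flow does not increase distances.
\item[(iv)] Distances are converted into $C^r$ norms by Donaldson's estimates under $R$-bounded geometry, together with a chain of projective estimates on the operator norms of the moment map and of its derivative.
\end{itemize}

We keep (ii) and remove (i) and (iv). To remove (i), we define $L^2$ inner products with a \emph{fixed} volume form, although the volume form in the moment map moves. The error made by an approximate solution is then exactly the Toeplitz form of an explicit function, and is bounded by the supremum of that function. Fixed volume forms appear in \cite{Don09,CK13,KS16}, where they are part of the moment map. To remove (iv), we observe that an error of size $O(k^{-\infty})$ survives the loss of any power of $k$. So Cauchy's inequalities on balls of radius $1/k$ are enough, for the time derivative as well.

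On its own, (iii) gives an error which grows linearly in $t$. To treat the half line we prove directly that the flow contracts at a rate independent of $k$. This combines the convexity computation of \cite[Section 3.1]{DK} with a use of the Poincar\'e inequality due to Phong and Sturm \cite[(5.7)]{PS04}.

No result of \cite{DK} is assumed. Beyond textbook material, we use only the existence and convergence of the J-flow and the expansion of the Bergman kernel on the diagonal. Both are also used in \cite{DK}.

\subsection{Organisation of the paper}
Section \ref{setup} defines the flow and states the two results that we quote. In Section \ref{conv} we construct an approximate solution (Proposition \ref{approx}), show that it attracts the true solution (Proposition \ref{contract}), and deduce Theorem \ref{main} and Corollary \ref{corbal}.

\section{The J-balancing flow on the Bergman space}\label{setup}

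Take $k$ large, so that $L^k$ is very ample, and put $N=\dim H^0(M,L^k)$. Pointwise products $\langle\cdot,\cdot\rangle$ and norms of sections are taken with $h^k$, and $C^r$ norms are taken on $M$ with $\omega$. Constants, including those implicit in $O(\cdot)$, are independent of $k$ and of $t\in I$. We write $O(k^{-\infty})$ for a quantity which is $O(k^{-m})$ for every $m$.

The Bergman space $\B_k$ of Hermitian inner products on $H^0(M,L^k)$ has the complete Riemannian metric $|A|_H^2=\tr\big((H^{-1}A)^2\big)$. Any pair $G,H\in\B_k$ has an \emph{adapted basis} $\{s_i\}$, in which
$$G(s_i,s_j)=\delta_{ij},\qquad H(s_i,s_j)=e^{-\lambda_i}\delta_{ij}.$$
The geodesic from $G$ to $H$ is then $H_\tau(s_i,s_j)=e^{-\tau\lambda_i}\delta_{ij}$, $\tau\in[0,1]$, and $\dist(G,H)^2=\sum\lambda_i^2$.

Fix a smooth positive volume form $\Omega$. For a K\"ahler potential $\psi$, and for $H\in\B_k$ with orthonormal basis $\{\sigma_i\}$, set
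\begin{gather*}
\Hilb(\psi)=\frac{k^n}{n!}\int_M\langle\cdot,\cdot\rangle\, e^{-k\psi}\,\Omega,\qquad
\FS(H)=\frac1k\log\sum_i|\sigma_i|^2,\\
\omega_H=\omega+dd^c\FS(H),\qquad
\mu(H)=\frac{k^n}{n!}\int_M\langle\cdot,\cdot\rangle\, e^{-k\FS(H)}\,\chi\wedge\omega_H^{n-1}.
\end{gather*}
Thus $k\omega_H$ is the pull-back of the Fubini--Study form by the embedding $\{\sigma_i\}$. The number
$$\gamma_k=\frac1N\tr\big(H^{-1}\mu(H)\big)=\frac{k^n}{n!\,N}\int_M\chi\wedge\omega^{n-1}$$
does not depend on $H$. By Riemann--Roch it has an expansion in powers of $1/k$ with leading term $\gamma$.

\begin{definition}\label{defflow}
Put $X(H)=k\big(\mu(H)-\gamma_kH\big)$. The \emph{rescaled J-balancing flow} is
\begin{equation}\label{flow}
\dot H_k=X(H_k),\qquad H_k(0)=\Hilb(0),
\end{equation}
and $\omega_k(t)=\omega_{H_k(t)}$. If $X(H)=0$, then $H$ and $\omega_H$ are called \emph{J-balanced}.
\end{definition}

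The vector $X(H)$ is trace-free with respect to $H$, and $X(aH)=aX(H)$ for $a>0$. Since $\mu(H)$ is positive,
\begin{equation}\label{speed}
|X(H)|_H\leq kN\gamma_k\leq Ck^{n+1}.
\end{equation}
So the flow exists for all time and preserves the determinant.

\begin{remark}
In the notation of \cite{DK} one has $X=\frac{\gamma}{n!}k^2\mu^0_{k,\chi}$. Moving a basis by $-k^2\mu^0_{k,\chi}$, as is done there, moves its inner product by $2k^2\mu^0_{k,\chi}$. The ratio is a constant which, like the $2\pi$ in $dd^c$, only sets the unit of time. Such constants are left implicit in \cite{DK}, and we have chosen them so that the limit is exactly \eqref{Jflow}. The starting point fixed in \cite[Section 2.2.2]{DK} is the case $\Omega=\gamma^{-1}\chi\wedge\omega^{n-1}$, up to a scalar which does not affect $\omega_k(t)$. Some such choice is necessary, see Remark \ref{start}.
\end{remark}

We now state the two results that we quote.

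\begin{theorem}[{\cite{Che04}, \cite[Theorem 1.1]{SW08}}]\label{CSW}
The flow \eqref{Jflow} has a smooth solution for all $t\geq0$. If a critical metric exists, then $\phi_t$ converges in $C^\infty$ to the potential of a critical metric as $t\to\infty$.
\end{theorem}

The \emph{Bergman function} is $\rho_k(\psi)=\sum|\sigma_i|^2e^{-k\psi}$, where $\{\sigma_i\}$ is orthonormal for $\Hilb(\psi)$. It does not change when a constant is added to $\psi$, and
\begin{equation}\label{FSHilb}
\FS(\Hilb(\psi))=\psi+k^{-1}\log\rho_k(\psi).
\end{equation}
The Catlin--Tian--Yau--Zelditch expansion is needed in the following form. It is \cite[Theorems 1.1 and 1.3]{DLM06}, with the auxiliary bundle taken to be the trivial line bundle with metric $\Omega/\omega_\psi^n$.

\begin{theorem}\label{bergman}
There are functions $b_j(\psi)$, with $b_0(\psi)=\omega_\psi^n/\Omega$, such that for all $m$ and $r$
$$\Big\|\rho_k(\psi)-\sum_{j=0}^m k^{-j}b_j(\psi)\Big\|_{C^r}\leq Ck^{-m-1}.$$
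The value of $b_j(\psi)$ at $x$ is a smooth function of $x$ and of a finite jet of $\omega_\psi$ at $x$. The constant is uniform when $\psi$ ranges over a set which is bounded in $C^\infty$ modulo constants, with $\omega_\psi$ bounded below by a fixed K\"ahler form. If $\psi$ depends on a parameter and the bounds include derivatives in the parameter, then so does the estimate.
\end{theorem}

\section{Convergence of the rescaled J-balancing flow}\label{conv}

\subsection{Reduction to a scalar equation}
For a K\"ahler potential $\psi$, define the function
$$F_k(\psi)=\gamma_k-\frac{\chi\wedge\big(\omega_\psi+k^{-1}dd^c\log\rho_k(\psi)\big)^{n-1}}{\rho_k(\psi)\,\Omega}.$$

\begin{lemma}\label{lift}
If $\psi$ is a smooth path of K\"ahler potentials and $G=\Hilb(\psi)$, then
$$|\dot G-X(G)|_G\leq k\sqrt N\,\sup_M|\dot\psi-F_k(\psi)|.$$
\end{lemma}

\begin{proof}
Differentiate $\Hilb(\psi)$, and insert \eqref{FSHilb} in the definition of $\mu(G)$. This gives the identity
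$$\dot G-X(G)=-k\cdot\frac{k^n}{n!}\int_M\big(\dot\psi-F_k(\psi)\big)\,\langle\cdot,\cdot\rangle\, e^{-k\psi}\,\Omega.$$
The $N$ eigenvalues of this form with respect to $G$ therefore have modulus at most $k\sup|\dot\psi-F_k(\psi)|$.
\end{proof}

By Theorem \ref{bergman}, and with the same uniformity,
\begin{equation}\label{Fexp}
F_k(\psi)=\sum_{j=0}^mk^{-j}P_j(\psi)+O(k^{-m-1}),\qquad P_0(\psi)=\gamma-\frac{\chi\wedge\omega_\psi^{n-1}}{\omega_\psi^n},
\end{equation}
where each $P_j(\psi)$ is a smooth function of the point and of a finite jet of $\omega_\psi$. So $\dot\psi=F_k(\psi)$ is a perturbation of the J-flow, and we shall solve it formally.

\subsection{Approximation to all orders}
For a smooth function $u$ on $M\times I$, let $[u]_r$ be the supremum of the norms of its derivatives in $(x,t)$ of orders $1,\dots,r$. We call $u$ \emph{tame} if every $[u]_r$ is finite. By Theorem \ref{CSW} and equation \eqref{Jflow}, the solution $\phi$ is tame and the metrics $\omega_{\phi_t}$, $t\in I$, are uniformly equivalent to $\omega$.

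If $g$ is the metric tensor of $\omega_{\phi_t}$, the linearisation of $P_0$ at $\phi_t$ is
$$D\eta=\tfrac1n\, g^{i\bar l}g^{p\bar j}\chi_{i\bar j}\,\partial_p\partial_{\bar l}\eta.$$
This operator is uniformly elliptic and kills constants. Its coefficients and all their derivatives are bounded on $M\times I$.

\begin{lemma}\label{linear}
If $\xi$ is bounded and tame, then $\dot\eta=D\eta+\xi$, $\eta(0)=0$ has a tame solution.
\end{lemma}

\begin{proof}
We use standard linear parabolic theory \cite{Lie96}. A smooth solution exists, which settles the case of compact $I$.

Let $I=[0,\infty)$ and fix $x_0\in M$. By the Harnack inequality there is $\theta\in(0,1)$, independent of $s$, such that non-negative solutions of $\dot u=Du$ on $M\times[s,s+1]$ satisfy $\inf u(s+1)\geq\theta\, u(x_0,s+\frac12)$. Given any solution $u$, apply this to $u-\inf u(s)$ and to $\sup u(s)-u$, and add. The result is $\osc u(s+1)\leq(1-\theta)\osc u(s)$, so Duhamel's formula bounds $\osc\eta(t)$ uniformly in $t$. By the maximum principle, $\eta-\eta(x_0,s)$ is then bounded on $M\times[s,s+2]$, uniformly in $s$. The interior Schauder estimates bound each of its derivatives on $M\times[s+1,s+2]$.
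\end{proof}

\begin{proposition}\label{approx}
For $k\gg0$ there are paths $\psi_k(t)$, $t\in I$, of K\"ahler potentials with $\psi_k(0)=0$, such that $[\psi_k-\phi]_r=O(1/k)$ for each $r$ and
$$\sup_{M\times I}|\dot\psi_k-F_k(\psi_k)|=O(k^{-\infty}).$$
\end{proposition}

\begin{proof}
Put $\psi_k^m=\phi+\sum_{j=1}^mk^{-j}\eta_j$, with tame functions $\eta_j$ to be chosen. By \eqref{Jflow}, \eqref{Fexp} and Taylor's formula,
$$\dot\psi^m_k-F_k(\psi^m_k)=\sum_{j=1}^mk^{-j}\big(\dot\eta_j-D\eta_j-\xi_j\big)+O(k^{-m-1}).$$
Here $\xi_j$ is a smooth function of the point and of finite jets of $\omega_\phi$ and $dd^c\eta_1,\dots,dd^c\eta_{j-1}$, so it is bounded and tame. By Lemma \ref{linear} we can choose $\eta_1,\eta_2,\dots$ in turn, with $\eta_j(0)=0$, so that every bracket vanishes.

Now take $k_1<k_2<\cdots$ such that for $k\geq k_m$ the $\psi_k^m$ are K\"ahler potentials with $\sup|\dot\psi^m_k-F_k(\psi^m_k)|\leq k^{-m}$ and $[\psi_k^m-\psi_k^1]_m\leq1/k$. Set $\psi_k=\psi_k^m$ for $k_m\leq k<k_{m+1}$.
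\end{proof}

Let $G_k(t)$ be the positive multiple of $\Hilb(\psi_k(t))$ with the same determinant as $H_k(0)$. Then $G_k(0)=H_k(0)$. As $X$ is homogeneous and trace-free, this rescaling replaces $G^{-1}(\dot G-X(G))$ by its trace-free part, which has no larger norm. So Lemma \ref{lift} gives
\begin{equation}\label{error}
\varepsilon_k:=\sup_{t\in I}|\dot G_k-X(G_k)|_{G_k}=O(k^{-\infty}).
\end{equation}
By Theorem \ref{bergman}, the functions $\rho_k(\psi_k)$, $1/\rho_k(\psi_k)$ and $\partial_t\rho_k(\psi_k)$ are bounded in every $C^r$. Since $\omega_{G_k}=\omega_{\psi_k}+k^{-1}dd^c\log\rho_k(\psi_k)$, it follows that
\begin{equation}\label{Gclose}
\|\omega_{G_k}-\omega_{\phi}\|_{C^r}+\|\partial_t\omega_{G_k}-\partial_t\omega_{\phi}\|_{C^r}=O(1/k).
\end{equation}
It remains to compare $H_k$ with $G_k$.

\subsection{Cauchy estimates}

\begin{lemma}\label{cauchy}
If $\{s_i\}$ is orthonormal for $G_k(t)$, the functions $q_{ij}=\langle s_i,s_j\rangle/\sum_l|s_l|^2$ satisfy $\|q_{ij}\|_{C^r}\leq C_rk^{n+r}$.
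\end{lemma}

\begin{proof}
Scaling the basis does not change $q_{ij}$, so we may take it orthonormal for $\Hilb(\psi_k)$. Work in a finite atlas trivialising $L$, and write $he^{-\psi_k}=e^{-u}$. The $s_i$ become holomorphic functions, and $q_{ij}=s_i\bar s_je^{-ku}/\rho_k(\psi_k)$. The derivatives of $u$ of positive order are bounded, so $ku$ has bounded oscillation on the ball $B$ of radius $1/k$ about a point $x$. Cauchy's inequalities give
$$|\partial^\alpha s_i(x)|^2e^{-ku(x)}\leq Ck^{2n+2|\alpha|}\int_B|s_i|^2e^{-ku}\,\Omega\leq Ck^{n+2|\alpha|}.$$
Each derivative of $e^{-ku}$ costs at most a factor $Ck$, and the Leibniz rule concludes.
\end{proof}

Suppose $\dist(G_k(t),H)\leq1$. In a basis adapted to $G_k(t),H$, put
$$Z=e^{k(\FS(H)-\FS(G_k(t)))}=\sum_ie^{\lambda_i}q_{ii}.$$
Since $\sum q_{ii}=1$ and $N=O(k^n)$, we have $e^{-1}\leq Z\leq e$ and
\begin{equation}\label{Z}
\omega_H=\omega_{G_k(t)}+k^{-1}dd^c\log Z,\qquad\|Z-1\|_{C^r}\leq C_rk^{2n+r}\dist(G_k(t),H).
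\end{equation}

\begin{corollary}\label{ball}
There is $R>1$ such that, for $k\gg0$ and $t\in I$, every $H$ within distance $\delta_k=k^{-2n-2}$ of $G_k(t)$ satisfies
\begin{equation}\label{good}
R^{-1}\omega\leq\omega_H\leq R\,\omega\qquad\text{and}\qquad H\leq R\Hilb(\FS(H)).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{Z}, $\log Z$ is bounded in $C^2$, so $\omega_H=\omega_{\phi_t}+O(1/k)$ by \eqref{Gclose}. Next, with $S=\sup\rho_k(\psi_k)$, equation \eqref{FSHilb} and the bound $Z\leq e$ give
\[H\leq e\,G_k\leq eS\Hilb(\FS(G_k))\leq e^2S\Hilb(\FS(H)).\qedhere\]
\end{proof}

\subsection{Uniform convexity along geodesics}

\begin{proposition}\label{contract}
Given $R$, there is $c>0$, independent of $k$, with the following property. Let $\dot H=X(H)$, and let $G(t)$ be a smooth path in $\B_k$ with the same determinant as $H(t)$. At any time when \eqref{good} holds along the geodesic from $G$ to $H$,
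$$\frac{d}{dt}\dist(G,H)^2\leq-c\,\dist(G,H)^2+c^{-1}|\dot G-X(G)|_G^2.$$
\end{proposition}

\begin{proof}
Take an adapted basis at the given time and put $\ell=\dist(G,H)$. Then $\sum\lambda_i^2=\ell^2$ and $\sum\lambda_i=0$. Along the geodesic write $\omega_\tau=\omega_{H_\tau}$ and
$$p_i=\frac{e^{\tau\lambda_i}|s_i|^2}{\sum_je^{\tau\lambda_j}|s_j|^2},\qquad f=\sum_i\lambda_ip_i,\qquad v=\sum_i(\lambda_i-f)^2p_i.$$
So $f$ and $v$ are the mean and the variance of the $\lambda_i$ for the weights $p_i$. One has $\partial_\tau f=v$ and $\partial_\tau\omega_\tau=k^{-1}dd^cf$. Set
$$a(\tau)=\sum_i\lambda_ie^{\tau\lambda_i}\mu(H_\tau)(s_i,s_i)=\frac{k^n}{n!}\int_Mf\,\chi\wedge\omega_\tau^{n-1}.$$
The first variation formula for the distance gives
\begin{align*}
\frac12\frac{d}{dt}\ell^2&=\sum_i\lambda_i\big(\dot G(s_i,s_i)-e^{\lambda_i}\dot H(s_i,s_i)\big)\\
&\leq-k\big(a(1)-a(0)\big)+\ell\,|\dot G-X(G)|_G.
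\end{align*}
It is therefore enough to prove that $ka'(\tau)\geq c\,\ell^2$ for $\tau\in[0,1]$.

Let $\beta=\frac{\sqrt{-1}}{2\pi k}\partial f\wedge\bar\partial f$. We claim that
\begin{equation}\label{CS}
\beta\leq v\,\omega_\tau.
\end{equation}
Near a point $x$, choose a holomorphic frame of $L^k$ in which the sections $e^{\tau\lambda_i/2}s_i$ are functions $z_i$ with $\sum|z_i|^2=1$ and $\sum\bar z_i\,dz_i=0$ at $x$. At this point $k\omega_\tau=\frac{\sqrt{-1}}{2\pi}\sum dz_i\wedge d\bar z_i$ and $\partial f=\sum(\lambda_i-f)\bar z_i\,dz_i$, so \eqref{CS} is the Cauchy--Schwarz inequality.

Differentiating $a$ and integrating by parts,
$$a'(\tau)=\frac{k^n}{n!}\int_M\big(v\,\omega_\tau-(n-1)\beta\big)\wedge\chi\wedge\omega_\tau^{n-2}.$$
The form $\beta$ has rank at most one. At a given point, choose coordinates in which $\omega_\tau$ is the identity matrix and $\beta=\mathrm{diag}(b,0,\dots,0)$. Then $b\leq v$ by \eqref{CS}, and the integrand is
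$$\frac1n\Big(v\,\chi_{1\bar1}+(v-b)\sum_{j\geq2}\chi_{j\bar j}\Big)\omega_\tau^n\ \geq\ \frac1n\,v\,\chi_{1\bar1}\,\omega_\tau^n.$$
Since $\chi$ is K\"ahler, the first half of \eqref{good} now gives
\begin{equation}\label{hess}
k^n\int_Mv\,\Omega\leq Ca'(\tau).
\end{equation}

Let $\bar f$ be the mean of $f$ with respect to $\Omega$. By \eqref{CS} and \eqref{good} we have $|df|^2_\omega\leq Ckv$. The Poincar\'e inequality for the fixed data $(\omega,\Omega)$ then yields $\int_M(f-\bar f)^2\,\Omega\leq Ck\int_Mv\,\Omega$. The second half of \eqref{good}, evaluated on $e^{\tau\lambda_i/2}s_i$, says that $1\leq R\frac{k^n}{n!}\int_Mp_i\,\Omega$. Using $\sum\lambda_i=0$, we obtain
\begin{align*}
\ell^2\leq\sum_i(\lambda_i-\bar f)^2&\leq Ck^n\int_M\sum_i(\lambda_i-\bar f)^2p_i\,\Omega\\
&=Ck^n\int_M\big(v+(f-\bar f)^2\big)\,\Omega\ \leq\ C'k^{n+1}\int_Mv\,\Omega.
\end{align*}
By \eqref{hess} the last term is at most $C''ka'(\tau)$, as required.
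\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell(t)=\dist(G_k(t),H_k(t))$, so that $\ell(0)=0$. As long as $\ell\leq\delta_k$, Corollary \ref{ball} and Proposition \ref{contract} give $(\ell^2)'\leq-c\ell^2+\varepsilon_k^2/c$, and hence $\ell\leq\varepsilon_k/c$. By \eqref{error} this is less than $\delta_k/2$ for $k\gg0$. So $\ell$ never reaches $\delta_k$, and
\begin{equation}\label{close}
\sup_{t\in I}\dist(G_k(t),H_k(t))=O(k^{-\infty}).
\end{equation}

Fix $t\in I$ and a basis adapted to $G=G_k(t)$, $H=H_k(t)$. We keep this basis fixed when differentiating, identify Hermitian forms with their matrices, and put $q=(q_{ij})$. Write $\approx$ for equality up to $O(k^{-\infty})$ in every $C^r$, uniformly in $t$. By \eqref{close} and \eqref{Z},
$$H\approx G=\mathrm{Id},\qquad Z\approx1,\qquad\omega_H\approx\omega_G.$$
It follows that
$$\mu(H)-\mu(G)=\frac{k^n}{n!}\int_Mq\;\chi\wedge\big(Z^{-1}\omega_H^{n-1}-\omega_G^{n-1}\big)\approx0,$$
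and so $\dot H=X(H)\approx X(G)\approx\dot G$ by \eqref{error}. For every $K\in\B_k$ one has $k\FS(K)=\log\tr(K^{-1}q)+\log\sum|s_l|^2$. Moreover $N$, $\dot H$ and each $C^r$ norm of $q$ grow at most polynomially in $k$, by \eqref{speed} and Lemma \ref{cauchy}. Therefore
$$k\,\partial_t\FS(H_k)=-Z^{-1}\tr\big(H^{-1}\dot HH^{-1}q\big)\approx-\tr\big(\dot Gq\big)=k\,\partial_t\FS(G_k).$$
Thus $\omega_k\approx\omega_{G_k}$ and $\partial_t\omega_k\approx\partial_t\omega_{G_k}$, and \eqref{Gclose} completes the proof.
\end{proof}

\begin{remark}\label{start}
The starting point in \eqref{flow} cannot be replaced by an arbitrary one with $\omega_k(0)\to\omega$. Let $M\to M'$ be an unramified double cover, with all data pulled back from $M'$ and $\omega$ not critical. Split $\Hilb(0)=H_+\oplus H_-$ along even and odd sections, and start the flow at $H_+\oplus\Lambda H_-$. By symmetry it stays block diagonal. Since $\dot H\geq-k\gamma_kH$, the odd block tends to infinity with $\Lambda$, uniformly on $[0,T]$ for fixed $k$, and so drops out of $\FS$. The even block then tends to the solution of $\dot K=k(2\mu_{M'}(K)-\gamma_kK)$, $K(0)=H_+$. Up to scale, this is the flow \eqref{flow} of $M'$ at twice the speed. If $\Lambda=\Lambda_k$ grows fast enough, Theorem \ref{main} on $M'$ shows that the metrics converge to $\omega_{\phi_{2t}}$ instead of $\omega_{\phi_t}$.
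\end{remark}

\subsection{Convergence towards J-balanced metrics}

\begin{proof}[Proof of Corollary \ref{corbal}]
Take $I=[0,\infty)$ and fix $k\gg0$, so that $\dist(G_k(t),H_k(t))\leq\delta_k/2$ for all $t$. By \eqref{speed}, if $s>0$ is small then for every $t$ the geodesic from $H_k(t+s)$ to $H_k(t)$ lies within distance $\delta_k$ of $G_k(t)$. Proposition \ref{contract}, applied to the path $G(t)=H_k(t+s)$, gives
$$\dist(H_k(t+s),H_k(t))\leq e^{-ct/2}\dist(H_k(s),H_k(0)).$$
Dividing by $s$ and letting $s\to0$, we see that the speed $|X(H_k)|_{H_k}$ decays exponentially. So $H_k(t)$ converges to a zero of $X$. Letting $t\to\infty$ in Theorem \ref{main} gives the estimate.
\end{proof}

\begin{thebibliography}{DLM06}

\bibitem[Che04]{Che04}
X.~X. Chen.
\newblock A new parabolic flow in K\"ahler manifolds.
\newblock {\em Comm. Anal. Geom.}, 12(4):837--852, 2004.

\bibitem[CK13]{CK13}
H.-D. Cao and J.~Keller.
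\newblock On the Calabi problem: a finite-dimensional approach.
\newblock {\em J. Eur. Math. Soc.}, 15(3):1033--1065, 2013.

\bibitem[DK15]{DK}
R.~Dervan and J.~Keller.
\newblock A finite dimensional approach to Donaldson's J-flow.
\newblock arXiv:1507.03461, 2015.

\bibitem[DLM06]{DLM06}
X.~Dai, K.~Liu, and X.~Ma.
\newblock On the asymptotic expansion of Bergman kernel.
\newblock {\em J. Differential Geom.}, 72(1):1--41, 2006.

\bibitem[Don99]{Don99}
S.~K. Donaldson.
\newblock Moment maps and diffeomorphisms.
\newblock {\em Asian J. Math.}, 3(1):1--15, 1999.

\bibitem[Don01]{Don01}
S.~K. Donaldson.
\newblock Scalar curvature and projective embeddings. I.
\newblock {\em J. Differential Geom.}, 59(3):479--522, 2001.

\bibitem[Don09]{Don09}
S.~K. Donaldson.
\newblock Some numerical results in complex differential geometry.
\newblock {\em Pure Appl. Math. Q.}, 5(2):571--618, 2009.

\bibitem[Fin10]{Fin10}
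J.~Fine.
\newblock Calabi flow and projective embeddings.
\newblock {\em J. Differential Geom.}, 84(3):489--523, 2010.
\newblock With an appendix by K.~Liu and X.~Ma.

\bibitem[KS14]{KS16}
J.~Keller and R.~Seyyedali.
\newblock Quantization of Donaldson's heat flow over projective manifolds.
\newblock arXiv:1411.2716, 2014.

\bibitem[Lie96]{Lie96}
G.~M. Lieberman.
\newblock {\em Second order parabolic differential equations}.
\newblock World Scientific, 1996.

\bibitem[LM07]{LM07}
K.~Liu and X.~Ma.
\newblock A remark on ``Some numerical results in complex differential geometry''.
\newblock {\em Math. Res. Lett.}, 14(2):165--171, 2007.

\bibitem[PS04]{PS04}
D.~H. Phong and J.~Sturm.
\newblock Scalar curvature, moment maps, and the Deligne pairing.
\newblock {\em Amer. J. Math.}, 126(3):693--712, 2004. arXiv:math/0209098.

\bibitem[SW08]{SW08}
J.~Song and B.~Weinkove.
\newblock On the convergence and singularities of the $J$-flow with applications to the Mabuchi energy.
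\newblock {\em Comm. Pure Appl. Math.}, 61(2):210--229, 2008.

\end{thebibliography}

\end{document}
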